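\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\O{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rmd}{rem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title{Torsion points and inertial types of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper determines how much of the reduction of an abelian variety can
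be read off from its $n$-torsion. Let $X$ be an abelian variety over a
discretely valued field, let $\I$ be the absolute inertia group, and let
$n$ be prime to the residue characteristic. The \emph{type} of $X$ is the
family of characteristic polynomials $P_{X,\sigma}$ of the elements
$\sigma\in\I$ on a Tate module. It determines the unipotent rank $u(X)$
of the special fiber of the N\'eron model. Semistability means that the
type is trivial, or equivalently that $u(X)=0$. Silverberg and Zarhin
\cite[Theorem 4.4]{SZ} proved that for $n\ge5$ this happens exactly when
$(\sigma-1)^2X_n=0$ for all $\sigma\in\I$. We extend their theorem from
the trivial type to all types, and find the exact range in which the
extension holds.

Put $\nu(n)=n/2$ if $4\mid n$, and $\nu(n)=n$ otherwise. Fix $q\ge1$ and
consider the abelian varieties, of any dimension, with
$(\sigma^q-1)^2X_n=0$ for all $\sigma\in\I$. Theorem \ref{main} says that
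the $\I$-module $X_n$ determines the type of every such $X$ if and only if
$$n\ge5\quad\text{and}\quad \nu(n)\nmid q.$$
The case $q=1$ is the criterion of \cite{SZ}. For varieties with
potentially good reduction and $(\sigma^q-1)X_n=0$, the exact condition is
that $n\ge3$ and $\nu(n^2)\nmid q$. Outside these ranges even $u(X)$ is not
determined. So every $n\ge5$ detects whether $u(X)=0$, but no $n$ detects
the value of $u(X)$ in all dimensions.

In Part \ref{partone} we prove the positive statements. They follow from
Theorem \ref{ratio}: if $X_n\cong Y_n$ and $\sigma^q$ is unipotent on both
Tate modules, then $P_{X,\sigma}/P_{Y,\sigma}$ is a product of integral
powers of the functions $\Theta_n(x^d)$ with $d\,\nu(n)\mid q$, where
$$\Theta_n(x)=\prod_{b\mid n}(x^b-1)^{\mu(b)n/b}.$$
Theorem \ref{bounds} gives estimates that hold for all $q$. When $n$ is a
prime power, $X_n$ determines $u(X)$ up to a factor $1+O(1/n)$, and it
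determines the type if $\dim X<n\varphi(n)/64$. Comparing traces modulo
$n$ gives the latter only for $\dim X<n/4$. Theorem \ref{defect} turns the
orthogonality criterion \cite[Theorem 4.5]{SZ} into a sharp two-sided
bound for $u(X)$.

In Part \ref{parttwo} we show that there are no further constraints. For
$n\ge3$, every quotient allowed by Theorem \ref{ratio} occurs (Theorem
\ref{converse}). For prime powers $n$, both estimates of Theorem
\ref{bounds} are optimal up to absolute constants (Theorem \ref{size}).

The criterion of \cite{SZ} builds on Raynaud's \cite[Proposition
4.7]{SGA} and on \cite{semistab,serrelem}. For non-trivial types, the
closest earlier result we know is Maranda's theorem \cite{Maranda}: a
$\Z_\ell[G]$-lattice is determined by its reduction modulo $\ell^{s+1}$,
where $\ell^s$ exactly divides $\#G$. This applies to potentially good
reduction. Our results show that for the type about half of Maranda's
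exponent is necessary and sufficient, and they also cover infinite inertia
images. For elliptic curves see Freitas and Kraus \cite{FK} and Praveen
\cite{Praveen}. Levels divisible by the residue characteristic, studied by
Bondarko \cite{Bondarko} and Liu \cite{Liu}, are not considered here.

\section{Notation and definitions}

Let $F$ be a field with a discrete valuation of residue characteristic
$p\ge0$. Replacing $F$ by the fixed field of an inertia group, we assume
that the valuation ring is henselian with separably closed residue field.
Thus $\I=\Gal(F^s/F)$. Let $\J$ be the wild inertia group, and let
$\tau\in\I$ lift a topological generator of $\I/\J$. The integer $n\ge2$
and the prime $\ell$ are never divisible by $p$.

For an abelian variety $X$ over $F$, write $X^*$ for its dual, $X_n$ for
its $n$-torsion, $T_\ell(X)$ for its Tate module, and
$V_\ell(X)=T_\ell(X)\otimes\Q_\ell$. Let $a$, $t$ and $u=u(X)$ be the
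abelian, toric and unipotent ranks of the geometric special fiber of the
N\'eron model. The notation $X_n\cong Y_n$ refers to $\I$-modules.

We write $\varphi$ and $\mu$ for the Euler and M\"obius functions,
$\rad(n)$ for the product of the primes dividing $n$, $\Phi_d$ for the
$d$-th cyclotomic polynomial, and $\ord$ for the valuation on
$\overline{\Q}_\ell$ with $\ord\ell=1$.

\begin{defn}
Throughout, $e\in\{1,2\}$. Every abelian variety is said to have
\emph{index $2$}, and those with potentially good reduction also have
\emph{index $1$}. Put $\nu_e(n)=\nu(n^{2/e})$.
\end{defn}

The function $\nu_e$ is multiplicative, and $\rad(n)$ divides $\nu_e(n)$.

\begin{defn}
A \emph{lattice} is a $\Z_\ell[x]$-module $M$ that is free of finite rank
over $\Z_\ell$. It has \emph{index $e$} if it is killed by $(x^q-1)^e$ for
some $q\ge1$. Let $P_M$ be the characteristic polynomial of $x$ on $M$,
and let $\mult(M)$ be the multiplicity of $1$ as a root of $P_M$.
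\end{defn}

\part{What the $n$-torsion determines}
\label{partone}

\section{Preliminaries}

\begin{thm}
\label{groth}
Suppose $X$ is an abelian variety over $F$.
\begin{enumerate}
\item[(i)] $X$ is semistable if and only if $\I$ acts unipotently on
$T_\ell(X)$, and then $(\sigma-1)^2=0$ on $T_\ell(X)$ for all
$\sigma\in\I$. It has good reduction if and only if $\I$ acts trivially.
It becomes semistable over a finite separable extension.
\item[(ii)] For $\sigma\in\I$, the characteristic polynomial
$P_{X,\sigma}$ of $\sigma$ on $T_\ell(X)$ lies in $\Z[x]$ and does not
depend on $\ell$.
\item[(iii)] The space $V_\ell(X)^\I$ has dimension $2a+t$. Its subspace
orthogonal to $V_\ell(X^*)^\I$ under the Weil pairing has dimension $t$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[3.5, 3.6, 3.8]{SGA} and \cite[Theorem 1]{ST} for (i),
\cite[4.3]{SGA} for (ii), and \cite[2.1--2.4]{SGA} for (iii).
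\end{proof}

In particular, $P_{X,\sigma}$ is a product of cyclotomic polynomials. If
$X$ has index $e$, then $T_\ell(X)$ is a lattice of index $e$ when $x$
acts as $\sigma$.

\begin{lem}
\label{urank}
The characteristic polynomial of $\tau$ on $T_\ell(X)^\J$ lies in $\Z[x]$
and depends only on the type of $X$. It has $1$ as a root of multiplicity
$2\dim X-2u$. Every $\sigma\in\I$ has at most $2u$ eigenvalues different
from $1$ on $T_\ell(X)$.
\end{lem}

\begin{proof}
The group $\J$ acts through a finite group of order prime to $\ell$. The
trace of $\tau^i$ on the $\J$-invariants is the average of the traces on
the coset $\tau^i\J$, which gives the first claim. Let $V_1$ be the
generalized $1$-eigenspace of $\tau$ in $V_\ell(X)^\J$. Then
$(\tau-1)^2V_1=0$, and the kernel of $\tau-1$ on $V_1$ is $V_\ell(X)^\I$.
The orthogonal complement of $V_\ell(X^*)^\I$ is
$\sum_\sigma(\sigma-1)V_\ell(X)$, and this meets $V_1$ in $(\tau-1)V_1$.
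So $\dim V_1=2a+2t$ by Theorem \ref{groth}iii. Finally, $\I$ acts
unipotently on $V_1$.
\end{proof}

The next lemma is the main step in the proof of \cite[Theorem 4.4]{SZ}.

\begin{lem}
\label{mink}
Suppose $n>2^e$, $\sigma\in\I$, and $(\sigma-1)^eX_n=0$. Then $\sigma$ is
unipotent on $T_\ell(X)$.
\end{lem}

\begin{proof}
Let $\zeta$ be a root of $P_{X,\sigma}$. The characteristic polynomial of
$(\sigma-1)^e/n$ lies in $\Z[1/n][x]$ and is independent of $\ell$. By
hypothesis it is integral at each $\ell\mid n$. So $(\zeta-1)^e/n$ is an
algebraic integer whose conjugates all have absolute value less than $1$.
Hence it is zero.
\end{proof}

The following lemma belongs to the familiar family of congruences between
polynomials and power sums; compare \cite{AGM}.

\begin{lem}
\label{congr}
Suppose $P$ and $P'$ are products of cyclotomic polynomials and
$P\equiv P'\pmod n$. Then $P/P'=\prod_d\Theta_n(x^d)^{c_d}$ with
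$c_d\in\Z$. In particular, $\varphi(n)$ divides the order of $P/P'$ at
$x=1$.
\end{lem}

\begin{proof}
The multiplicative group generated by the cyclotomic polynomials is free
on the $x^d-1$. Let an indeterminate $t_{\ell}$, one for each rational
prime, act on it by $x\mapsto x^{\ell}$. The group becomes a free module
of rank one over the polynomial ring $\Z[t_2,t_3,\dots]$, with basis
$x-1$. Here $\Theta_n$ corresponds to
$\prod_{\ell^m\|n}\ell^{m-1}(\ell-t_\ell)$. These factors are pairwise
coprime, so by unique factorization we may assume $n=\ell^m$.

Division by $\ell-t_\ell$ gives
$$P/P'=\prod_d\Theta_\ell(x^d)^{c_d}\prod_{\ell\nmid d}(x^d-1)^{b_d}.$$
Modulo $\ell$ we have $\Theta_\ell=1$, and the $x^d-1$ with $\ell\nmid d$
are multiplicatively independent in $\F_\ell(x)$. So all $b_d$ vanish. In
$\Z[[x^{-1}]]$ we have $\Theta_\ell=1-\ell x^{-1}+\cdots$ and
$\Theta_n=\Theta_\ell^{\ell^{m-1}}\equiv1\pmod n$. If $d$ were the least
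index with $\ell^{m-1}\nmid c_d$, the coefficient of $x^{-d}$ in $P/P'$
would be congruent to $-\ell c_d\not\equiv0\pmod n$. This is impossible,
which proves the first claim. The order of $\Theta_n(x^d)$ at $1$ is
$\sum_{b\mid n}\mu(b)n/b=\varphi(n)$.
\end{proof}

\section{Congruent lattices}

If $f(x)$ kills a lattice, then $z-x$ is one half of a matrix
factorization of the scalar $f(z)$, in the sense of \cite{Eisenbud}. Its
large elementary divisors correspond to small elementary divisors of the
other half. So all of them can be seen modulo a square root of $f(z)$.

Let $\O$ be the ring of integers of a finite extension of $\Q_\ell$.
Normalize length by $\len(\O/c\O)=\ord c$, and write $W[h]$ for the kernel
of $h$ on a module $W$.

\begin{lem}
\label{key}
Suppose $f\in\O[x]$, $z\in\O$, $0\ne c\in\O$, and $\ord f(z)=2\ord c$. Put
$Q=(f(z)-f(x))/(z-x)$, and for a finite $\O[x]$-module $W$ put
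$$\Lambda(W)=\len\bigl(W[z-x]\bigr)+\len\bigl(Q\cdot W[f]\bigr).$$
Suppose $M$ is an $\O[x]$-module, free of finite rank over $\O$, with
$P_M(z)\ne0$. Let $M''=M/M[f]$. Then
$$|\Lambda(M/cM)-\ord P_M(z)|\le\ord P_{M''}(z).$$
\end{lem}

\begin{proof}
Put $M'=M[f]$, $h=\ord c$ and $b=\ord P_{M''}(z)$. As $M''$ is
torsion-free, reduction modulo $c$ gives an exact sequence
$0\to W'\to W\to W''\to0$.

On $M'$ we have $(z-x)Q=f(z)$. If the elementary divisors of $z-x$ on $M'$
have valuations $a_i$, then those of $Q$ have valuations $2h-a_i$. Hence
$$\Lambda(W')=\sum_i\min(a_i,h)+\sum_i\max(a_i-h,0)=\sum_ia_i
=\ord P_M(z)-b.$$
It remains to show that $0\le\Lambda(W)-\Lambda(W')\le2b$.

An endomorphism of a finite module has kernel and cokernel of equal
length, so $\len W''[z-x]\le b$. The quotient $W[z-x]/W'[z-x]$ embeds in
$W''[z-x]$, so it has length at most $b$. Next let
$U=W[f]/W'\subseteq W''$. Since $(z-x)Q$ kills $W[f]$, multiplication by
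$Q$ maps $U/(z-x)U$ onto $QW[f]/QW'$. The latter therefore has length at
most $\len U[z-x]\le b$.
\end{proof}

\begin{prop}
\label{multone}
Suppose $r=\ell^m>1$ and $(r,e)\ne(2,2)$. Suppose $M$ and $N$ are lattices
of index $e$ with $M/rM\cong N/rN$. Let $B$ be the number of factors
$\Phi_{\ell^i}$ of $P_MP_N$ with $\ell^i\ge\nu_e(r)$, counted with
multiplicity. Then
$$|\mult(M)-\mult(N)|\le4B.$$
\end{prop}

\begin{proof}
Write $\nu_e(r)=\ell^k$. Then $k=2m/e$ for odd $\ell$, and $k=2m/e-1\ge1$
for $\ell=2$. Let $\rho$ be a rational number in $(1/2,1)$ if $\ell$ is
odd, and in $(1,2)$ if $\ell=2$. Choose $z$ with $\ord(z-1)=\rho$. Since
$\rho>1/(\ell-1)$, we have $\ord\Phi_{\ell^i}(z)=1$ for all $i\ge1$. Also
$\ord(z-\zeta)=0$ for every root of unity $\zeta$ whose order is not a
power of $\ell$. Thus
$$\ord P_M(z)-\ord P_N(z)=\rho\,(\mult(M)-\mult(N))+C,$$
with $C$ independent of $z$.

Let $f=(x^{\ell^{k-1}}-1)^e$. Then $\ord f(z)=e(\rho+k-1)<2m$. Choose $\O$
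containing $z$ and an element $c$ with $2\ord c=\ord f(z)$. As $c$ divides
$r$, the modules $M\otimes\O/c\O$ and $N\otimes\O/c\O$ are isomorphic.
Jordan blocks have size at most $e$, so the eigenvalues on $M/M[f]$ and
$N/N[f]$ are exactly those that are not roots of $f$. Lemma \ref{key}
gives
$$|\rho\,(\mult(M)-\mult(N))+C|\le B.$$
This holds for all rational $\rho$ in an interval of length at least
$1/2$.
\end{proof}

\begin{rem}
The proof is effective. If $P_M$ has no factor $\Phi_{\ell^i}$ with
$\ell^i\ge\nu_e(r)$, then $\mult(M)$ is the slope of the function
$\rho\mapsto\Lambda(M\otimes\O/c\O)$, which is computed from $M/rM$.
\end{rem}

\section{Criteria for equality of types}

\begin{thm}
\label{ratio}
Suppose $X$ and $Y$ are abelian varieties of index $e$ over $F$,
$X_n\cong Y_n$, $\sigma\in\I$, and $\sigma^q$ is unipotent on the Tate
modules of $X$ and $Y$. Then there are integers $c_d$ such that
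\begin{equation}
\label{allowed}
P_{X,\sigma}/P_{Y,\sigma}=\prod_{d\,:\ d\nu_e(n)\mid q}\Theta_n(x^d)^{c_d}.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{groth}ii, $P_{X,\sigma}\equiv P_{Y,\sigma}\pmod n$. By
Lemma \ref{congr}, the quotient has the form $\prod_d\Theta_n(x^d)^{c_d}$.
Let $d$ be maximal for divisibility among the indices with $c_d\ne0$. It
suffices to prove that $d\nu_e(n)\mid q$.

Put $d_1=d\rad(n)$. At a primitive $d_1$-th root of unity only the factor
with index $d$ has a zero or a pole. So the quotient has order
$\pm c_dn/\rad(n)\ne0$ there, and $d_1\mid q$. This gives the required
divisibility at the primes not dividing $n$. It also gives it at $2$ when
$2\|n$ and $e=2$.

For $b\ge1$ let $S(b)$ be the multiplicity of the eigenvalue $1$ of
$\sigma^b$ for $X$, minus that for $Y$. By M\"obius inversion,
$\sum_{b\mid d_1}\mu(d_1/b)S(b)$ is the total order of the quotient at the
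primitive $d_1$-th roots of unity. Hence $S(b)\ne0$ for some $b\mid d_1$
with $d_1/b$ squarefree.

Let $r=\ell^m>1$ exactly divide $n$, with $(r,e)\ne(2,2)$. Apply
Proposition \ref{multone} to $T_\ell(X)$ and $T_\ell(Y)$, with $x$ acting
as $\sigma^b$. We get $B>0$, so $\sigma^b$ has an eigenvalue of order
divisible by $\nu_e(r)$. Therefore $b\nu_e(r)\mid q$. Since
$\ord b\ge\ord d_1-1=\ord d$, this is the required divisibility at $\ell$.
\end{proof}

\begin{cor}
\label{criterion}
Suppose $X$ and $Y$ have index $e$, $X_n\cong Y_n$, and
$(\sigma^q-1)^eX_n=0$ for all $\sigma\in\I$. If $n>2^e$ and
$\nu_e(n)\nmid q$, then $X$ and $Y$ have the same type.
\end{cor}

\begin{proof}
By Lemma \ref{mink}, each $\sigma^q$ is unipotent for both $X$ and $Y$.
The product in \eqref{allowed} is empty.
\end{proof}

\begin{thm}
\label{bounds}
Suppose $X$ and $Y$ are abelian varieties of index $e$ over $F$,
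$X_n\cong Y_n$, and $r\ge3$ is a prime power dividing $n$. Put
$U=u(X)+u(Y)$. Then:
\begin{enumerate}
\item[(i)] $|u(X)-u(Y)|\le 4U/\varphi(\nu_e(r))$;
\item[(ii)] if $U<\varphi(n)\varphi(\nu_e(r))/8$, then $X$ and $Y$ have
the same type.
\end{enumerate}
\end{thm}

\begin{proof}
Write $r=\ell^m$. The lattices $T_\ell(X)^\J$ and $T_\ell(Y)^\J$, with $x$
acting as $\tau$, have isomorphic reductions $X_r^\J$ and $Y_r^\J$. Apply
Proposition \ref{multone}. By Lemma \ref{urank}, the multiplicities of $1$
differ by $2|u(X)-u(Y)|$, and $B\varphi(\nu_e(r))\le2U$. This proves (i).

If the types differ, then M\"obius inversion as above gives an element of
$\I$ for which the multiplicities of $1$ on $T_\ell(X)$ and $T_\ell(Y)$
differ. By Lemma \ref{congr} they differ by at least $\varphi(n)$.
Proposition \ref{multone} and Lemma \ref{urank} then give
$\varphi(n)\le4B\le8U/\varphi(\nu_e(r))$.
\end{proof}

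We end this part with a quantitative form of \cite[Theorem 4.5]{SZ}. It
bounds a cokernel by the value of a characteristic polynomial at $1$, as
Lenstra and Oort \cite{LO} and Lorenzini \cite{Lorenzini} do for groups of
components.

\begin{thm}
\label{defect}
Suppose $X$ is an abelian variety over $F$. Let $S=X_n^\I$, and let
$S^\perp\subseteq X_n^*$ be its orthogonal complement under the Weil
pairing. Let $\ell_0$ be the least prime factor of $n$, and put
$c=\ell_0^{2/(\ell_0-1)}\le4$. Then
$$(n/c)^{2u}\le[S^\perp:(S^\perp)^\I]\le n^{2u}.$$
\end{thm}

\begin{proof}
We have $S^\perp=\sum_\sigma(\sigma-1)X_n^*$. Let $\ell^m\|n$, and write
$T_\ell(X^*)=T\oplus T'$ as $\I$-modules, with $T=T_\ell(X^*)^\J$. The
$\ell$-part of $S^\perp$ is $(\tau-1)(T/nT)\oplus T'/nT'$. Its quotient by
the $\I$-invariants is isomorphic to $(\tau-1)^2(T/nT)\oplus T'/nT'$.

Since $X^*$ is isogenous to $X$, Lemma \ref{urank} shows that $\tau$ has
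characteristic polynomial $(x-1)^{2\dim X-2u}P_0$ on $T$. Here
$P_0\in\Z[x]$ is independent of $\ell$, and $P_0(1)\ne0$. Put
$b=\deg P_0$. Then $T'$ has rank $2u-b$, and $(\tau-1)^2$ has rank $b$ on
$T$. The product of its non-zero elementary divisors divides the sum of
its principal $b\times b$ minors, which is $P_0(1)^2$. So the $\ell$-part
of the index lies between $\ell^{2um-2\ord P_0(1)}$ and $\ell^{2um}$.

Now $\ord P_0(1)$ counts the factors $\Phi_{\ell^i}$ of $P_0$, each of
degree at least $\ell-1$. As $\ell^{2/(\ell-1)}\le c$ for $\ell\mid n$, the
product of the numbers $\ell^{2\ord P_0(1)}$ is at most $c^b\le c^{2u}$.
\end{proof}

For $n\ge5$ we have $n>c$, so the index is $1$ exactly when $u=0$. This
recovers \cite[Theorem 4.5]{SZ}.

\part{What the $n$-torsion does not determine}
\label{parttwo}

\section{Construction of congruent lattices}

In this section $n=\ell^m$, $K=\varphi(n)$, and $R=\Z_\ell[x]$.

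\begin{thm}
\label{lattices}
Suppose that either
\begin{enumerate}
\item[(a)] $q=n^{2/e}$, or
\item[(b)] $\ell=2$ and $q=n^{2/e}/2\ge2$.
\end{enumerate}
Then there are lattices $M$ and $N$, killed by $(x^q-1)^e$, such that
$M/nM\cong N/nN$ and $P_M/P_N=\Theta_n$. In case \textup{(a)} they can be
chosen of rank at most $q(2K-1)+K$.
\end{thm}

The lattices will be the cokernels of $w$ and $w-n$, for an element $w$ of
a finite $R$-algebra in which both $w$ and $w-n$ divide $(x^q-1)^e$. The
use of $\ell$-th powers to glue two prescribed functions, in Lemma
\ref{series}, was suggested by the work of Keel \cite{Keel} and Witaszek
\cite{Witaszek}. We need none of their results.

In case (b) with $m=1$, take $M=R/(x-1)$ and $N=R/(x+1)$. From now on
assume $m\ge2$ in case (b). Put
$$\xi=x-1,\qquad f=(x^q-1)^e,\qquad g=f/n^2,\qquad
\chi_0=\xi^K,\qquad \chi_1=\Phi_\ell^{\,n/\ell}.$$
The $\chi_i$ are monic of degree $K$, and $\chi_0/\chi_1=\Theta_n$. Both
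divide $g^j$ in $\Q_\ell[x]$ when $ej\ge K$. Define two Gauss valuations
on $\Q_\ell[x]$ by
$$\gamma\Bigl(\sum a_i\xi^i\Bigr)=\min_i\Bigl(\ord a_i+\frac i\ell\Bigr),
\qquad
\gamma'\Bigl(\sum a_i\xi^i\Bigr)=\min_i\Bigl(\ord a_i+\frac i{\ell-1}\Bigr).$$
Factoring into linear factors gives $\gamma(x^q-1)=\ord q$ and
$\gamma'(x^q-1)=\ord q+1/(\ell-1)$. Therefore
\begin{equation}
\label{valg}
(\gamma(g),\gamma'(g))=
\begin{cases}(0,\ e/(\ell-1))&\text{in case (a),}\\
(-e,\ 0)&\text{in case (b).}\end{cases}
\end{equation}

Let $\quo_i$ and $\rmd_i$ denote quotient and remainder on division by
$\chi_i$. For both valuations, $\chi_i$ has the same value as its leading
term $\xi^K$. So $\rmd_i$ lowers neither valuation, and $\quo_i$ lowers
$\gamma$ by at most $K/\ell$.

Write $\Phi_\ell=\xi^{\ell-1}(1+y)$. Then $\gamma(y)\ge1/\ell$, and
induction gives $\gamma((1+y)^{\ell^i}-1)\ge i$ for all $i\ge0$. Thus
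\begin{equation}
\label{close}
\gamma(\chi_1-\chi_0)\ge K/\ell+m-1.
\end{equation}

Consider the ring
$$A=\Q_\ell[x][[\lambda]][s]\big/\bigl(s(1-s)-\lambda g\bigr).$$
Each element is uniquely $\alpha+\beta s$ with
$\alpha,\beta\in\Q_\ell[x][[\lambda]]$. We apply $\gamma$, $\rmd_i$ and
$\deg_x$ to such series coefficient by coefficient. The equation
$s(1-s)=\lambda g$ has the two roots
$$s_0=\lambda g+(\lambda g)^2+2(\lambda g)^3+\cdots
\in\lambda g\,\Z[[\lambda g]],\qquad s_1=1-s_0.$$

\begin{defn}
An element $\alpha+\beta s\in A$ is \emph{admissible} if
$$\alpha+\beta s_i\in\chi_i\cdot\bigl(1+\lambda\Q_\ell[x][[\lambda]]\bigr)
\qquad(i=0,1).$$
\end{defn}

\begin{lem}
\label{series}
There is an admissible $\alpha+\beta s$ with $\alpha\in R[[\lambda]]$,
$\beta\in nR[[\lambda]]$, $\deg_x(\alpha-\chi_0)<K$, and $\deg_x\beta<K$.
\end{lem}

\begin{proof}
Let $\cS_\kappa(b)$ be the set of $\alpha+\beta s$ with
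$\gamma(\alpha)\ge b$ and $\gamma(\beta)\ge b+\kappa$. We have
\begin{equation}
\label{product}
(\alpha+\beta s)(\alpha'+\beta's)=(\alpha\alpha'-\lambda g\beta\beta')
+(\alpha\beta'+\alpha'\beta+\beta\beta')s.
\end{equation}
By \eqref{valg}, $2(m-1)+\gamma(g)\ge0$. Hence
$\cS_{m-1}(b)\,\cS_{m-1}(0)\subseteq\cS_{m-1}(b)$.

We first find an admissible $G\in\cS_{m-1}(K/\ell)$. In case (a), take
$$G=\chi_0+(\chi_1-\chi_0)\frac{s-s_0}{1-2s_0}$$
and use \eqref{close} together with $\gamma(s_0)\ge0$. In case (b), put
$$H=\xi^2+4xs\quad\text{if }e=2,\qquad
H=(\xi+2s)^2=\xi^2-4\lambda g+4xs\quad\text{if }e=1.$$
Since $\lambda(x^2-1)^e$ divides $s_0$, the values of $H$ at $s_0$ and
$s_1$ are $(x-1)^2$ and $(x+1)^2$ times elements of
$1+\lambda\Q_2[x][[\lambda]]$. Also $H\in\cS_1(1)$. By \eqref{product},
squaring maps $\cS_\kappa(b)$ into $\cS_{\kappa+1}(2b)$ for $\kappa\ge1$.
So $G=H^{2^{m-2}}$ is admissible and lies in $\cS_{m-1}(K/2)$.

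Next we lower the degrees. Let $j\ge1$, and let $\alpha_j+\beta_js$ be the
coefficient of $\lambda^j$ in $G$. Put $h_0=\quo_0(\alpha_j)$ and
$h_1=\quo_1(\alpha_j+\beta_j)$. Then $\gamma(h_0)\ge0$, and
$$h_1-h_0=\quo_1\bigl((\chi_0-\chi_1)h_0+\beta_j\bigr).$$
By \eqref{close}, $\gamma(h_1-h_0)\ge m-1$. So $h=h_0+(h_1-h_0)s$ lies in
$\cS_{m-1}(0)$. Replace $G$ by $G(1-\lambda^jh)$, which is again
admissible and in $\cS_{m-1}(K/\ell)$. The coefficients of lower powers of
$\lambda$ do not change. The new coefficient of $\lambda^j$ takes the
values $\rmd_0(\alpha_j)$ at $s=0$ and $\rmd_1(\alpha_j+\beta_j)$ at
$s=1$, so it has degree less than $K$ in $x$.

Do this for $j=1,2,\dots$ and pass to the $\lambda$-adic limit. We get an
admissible $\alpha+\beta s\in\cS_{m-1}(K/\ell)$ with the stated degrees.
For $i<K$, the coefficient of $\xi^i\lambda^j$ in $\alpha$ has valuation
at least $(K-i)/\ell>0$. The corresponding coefficient of $\beta$ has
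valuation greater than $m-1$. As it lies in $\Q_\ell$, it is divisible by
$n$.
\end{proof}

\begin{lem}
\label{poly}
There is an admissible $\alpha+\beta s$ with $\alpha\in R[\lambda]$ and
$\beta\in nR[\lambda]$. In case \textup{(a)} its degree $D$ in $\lambda$
can be taken to satisfy $eD<2K$.
\end{lem}

\begin{proof}
Take $\alpha+\beta s$ from Lemma \ref{series}. Admissibility and the
degree bounds give
\begin{equation}
\label{linear}
\alpha=\chi_0-\rmd_0(\beta s_0),\qquad
\beta-\rmd_0(\beta s_0)-\rmd_1(\beta s_0)=\chi_1-\chi_0.
\end{equation}
Modulo $\chi_i$, the series $s_0$ is a polynomial in $\lambda$.

In case (b), use the basis $(\xi/2)^i$, $0\le i<K$. Since $\gamma'(g)=0$,
the second equation in \eqref{linear} is a linear system for $\beta$ whose
matrix has entries in $\Z_2[\lambda]$ and is the identity modulo
$\lambda$. Let $\Delta\in1+\lambda\Z_2[\lambda]$ be its determinant. By
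Cramer's rule $\Delta\beta$ is a polynomial in $\lambda$, and then so is
$\Delta\alpha$. The element $\Delta\cdot(\alpha+\beta s)$ is as required.

In case (a), write $\alpha=\sum\alpha_j\lambda^j$ and
$\beta=\sum\beta_j\lambda^j$. By \eqref{valg}, \eqref{linear} and
induction, $\gamma'(\beta_j)\ge(K+ej)/(\ell-1)$. Put
$\tilde\beta=\sum_{ej<K}\beta_j\lambda^j$. For $ej<K$ put
$\tilde\alpha_j=\alpha_j$. For $ej\ge K$ let $\tilde\alpha_j\in\Q_\ell[x]$
be the polynomial of degree less than $2K$ that is congruent modulo
$\chi_i$ to the coefficient of $\lambda^j$ in $-\tilde\beta s_i$, for
$i=0,1$. Then $\sum\tilde\alpha_j\lambda^j+\tilde\beta s$ is admissible.
If $ej\ge2K$, those two coefficients are combinations of powers $g^k$ with
$ek>K$, so $\tilde\alpha_j=0$.

It remains to see that $\tilde\alpha_j\in R$ when $ej\ge K$. Let
$\pi=\zeta-1$, with $\zeta$ a primitive $\ell$-th root of unity. The
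$\chi_i/\pi^K$ are monic polynomials in $\xi/\pi$ over $\Z_\ell[\zeta]$.
The roots of the first are $0$ and the roots of the second are units, so
their resultant is a unit. The Chinese remainder construction therefore
does not lower $\gamma'$, and
$$\gamma'(\tilde\alpha_j)\ge\frac{K+ej}{\ell-1}\ge\frac{2K}{\ell-1}.$$
Since $\deg\tilde\alpha_j<2K$, its coefficients are integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattices}]
Take $\alpha+\beta s$ from Lemma \ref{poly}, of degree $D$ in $\lambda$.
Let $w$ be an indeterminate, and substitute $s=w/n$ and
$\lambda=w(n-w)/f$. This respects the relation $s(1-s)=\lambda g$. Define
$$\Psi(w)=f^D\cdot(\alpha+\beta s)+\bigl(w(w-n)\bigr)^{D+K}.$$
As $\beta\in nR[\lambda]$, this is a monic polynomial of even degree in
$R[w]$. We have $\Psi(0)=f^D\chi_0$ and $\Psi(n)=f^D\chi_1$.

Now put $w=fy$. Then $\lambda=y(n-fy)$, and $s=fy/n$ is the root of
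$s(1-s)=\lambda g$ in $\Q_\ell[x][[y]]$ with no constant term. So $s=s_0$.
By admissibility, every coefficient of $\alpha+\beta s\in R[y]$ is
divisible by $\chi_0$ in $\Q_\ell[x]$. As $\chi_0$ is monic, the same
holds in $R$. Also $\chi_0$ divides $f^K$. Hence
$$\Psi(fy)\in\Psi(0)\cdot(1+yR[y]).$$
The substitution $w=n-fy$ gives the same $\lambda$ and $s=s_1$, so
likewise $\Psi(n-fy)\in\Psi(n)\cdot(1+yR[y])$.

In the algebra $\Q_\ell(x)[w]/(\Psi)$, the elements $w$ and $n-w$ are
invertible. We have just shown that $w/f$ and $(n-w)/f$ are roots of
polynomials over $R$ with constant term $1$. So their inverses are
integral over $R$, and the subring $R[w,f/w,f/(n-w)]$ is a finite
$R$-module. Let $\cB$ be its double dual over $R$. The subring acts on
$\cB$. Moreover $\cB$ is projective, being reflexive over a regular ring
of dimension two. Put
$$M=\cB/w\cB,\qquad N=\cB/(w-n)\cB.$$

Both modules are killed by $f$, so they are finitely generated over
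$\Z_\ell$. The determinants of $w$ and $w-n$ on $\cB$ are $f^D\chi_0$ and
$f^D\chi_1$, which are non-zero modulo $\ell$. So $w$ and $w-n$ are
injective on $\cB/\ell\cB$, and by the snake lemma $M$ and $N$ have no
$\ell$-torsion. Thus they are lattices. Computing over $\Q_\ell[x]$ gives
$P_M=f^D\chi_0$ and $P_N=f^D\chi_1$, so the rank is $eqD+K$. Finally,
$$M/nM=\cB/(w\cB+n\cB)=N/nN.\qedhere$$
\end{proof}

\section{Exceptional pairs $(n,q)$}

\begin{lem}
\label{realize}
Suppose $p\nmid q$, and $V$ is a finitely generated
$\Q[x]/(x^q-1)^e$-module in which the eigenvalues $1$ and $-1$ have even
multiplicities. For each $\ell\mid n$, let $M_\ell$ be a lattice spanning
$V\otimes\Q_\ell$. Then there is an abelian variety $X$ of index $e$ over
$F$ with $T_\ell(X)\cong M_\ell$ for all $\ell\mid n$, where $\J$ acts
trivially and $\tau$ acts as $x$. It is semistable over the tame extension
of $F$ of degree $q$.
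\end{lem}

\begin{proof}
Any choice of $\I$-stable lattices at the primes $\ell\mid n$ comes from
an isogenous variety, so it suffices to realize $V$. By hypothesis $V$ is
a direct sum of modules of the following kinds, with $d\mid q$:
$$\Q[x]/\Phi_d^2,\qquad (\Q[x]/\Phi_d)^{\oplus2}\ \ (d\le2),\qquad
\Q[x]/\Phi_d\ \ (d\ge3).$$
The first kind occurs only if $e=2$. Let $Z$ be a semistable abelian
variety over $F$, with an automorphism $\theta$ such that
$\Phi_d(\theta)=0$. Twisting $Z$ by the tame character
$\tau\mapsto\theta$ replaces the action of $\tau$ by that of $\theta\tau$.

For the first kind, take $Z=E^{\varphi(d)}$, where $E$ is an elliptic
curve with multiplicative reduction, and let $\theta$ be the companion
matrix of $\Phi_d$. For the second, take an elliptic curve with good
reduction and $\theta=\pm1$.

For the third, consider the Jacobian of the curve $y^d=z(1-z)$. This curve
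is a quotient of the Fermat curve of degree $d$, so its Jacobian has good
reduction. Let $\theta$ multiply $y$ by a primitive $d$-th root of unity,
which lies in $F$. The curve is a tame cyclic cover of the line, and each
faithful character of the covering group ramifies at exactly three points.
So each primitive $d$-th root of unity is a simple eigenvalue of $\theta$.
Let $Z$ be the image of $((x^d-1)/\Phi_d)(\theta)$.
\end{proof}

\begin{thm}
\label{converse}
Suppose $n\ge3$ and $p\nmid q$. Then every product as on the right side of
\eqref{allowed} equals $P_{X,\tau}/P_{Y,\tau}$ for some abelian varieties
$X$ and $Y$ of index $e$ over $F$ that satisfy $X_n\cong Y_n$ and are
semistable over the tame extension of degree $q$.
\end{thm}

\begin{proof}
Let $\cR$ be the Grothendieck group, for direct sums, of finitely
generated $\Q[x]/(x^q-1)^e$-modules. It is free on the classes of the
modules $\Q[x]/\Phi_d^i$ with $d\mid q$ and $1\le i\le e$. Characteristic
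polynomials define a homomorphism $P:\cR\to\Q(x)^\times$. Choose a class
$[V]-[V']$ whose image under $P$ is the given product.

Let $r=\ell^m>1$ exactly divide $n$. Let $\cR_\ell$ be the subgroup of
differences $[W]-[W']$ such that $W\otimes\Q_\ell$ and $W'\otimes\Q_\ell$
are spanned by lattices that are isomorphic modulo $r$. We claim that
$[V]-[V']\in\cR_\ell$.

First, $\cR_\ell$ contains $\ker P$. The kernel is zero if $e=1$. If $e=2$
it is generated by the classes $[\Q[x]/\Phi_d^2]-2[\Q[x]/\Phi_d]$, and for
these we use the cokernels over $\Z_\ell[x]$ of
$$\begin{pmatrix}\Phi_d&r\\0&\Phi_d\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}\Phi_d&0\\0&\Phi_d\end{pmatrix}.$$

Second, Theorem \ref{lattices} gives two lattices killed by
$(x^{\nu_e(r)}-1)^e$, isomorphic modulo $r$, whose characteristic
polynomials have quotient $\Theta_r$. The spaces they span are defined
over $\Q$, because each $\Phi_{\ell^i}$ is irreducible over $\Q_\ell$.
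Base change along $x\mapsto x^d$ shows that
$\Theta_r(x^d)\in P(\cR_\ell)$ whenever $d\nu_e(r)\mid q$. Now
$$\Theta_n(x^d)=\prod_{b\mid\rad(n)/\ell}\Theta_r(x^{bd})^{\mu(b)n/(br)},$$
and $b\nu_e(r)$ divides $\nu_e(n)$ for each such $b$. So the given product
lies in $P(\cR_\ell)$, and the claim follows.

Thus for each $\ell\mid n$, after adding a common summand to $V$ and $V'$,
we find lattices that are isomorphic modulo $n$. This property survives
the addition of further common summands, so we may arrange it for all
$\ell\mid n$ at once. The given product has degree $0$, and its order at
$1$ is a multiple of the even number $\varphi(n)$. Hence its order at $-1$
is also even. Adding at most two one-dimensional summands to both $V$ and
$V'$ makes the multiplicities of $\pm1$ even. Now apply Lemma
\ref{realize}.
\end{proof}

We can now state the main result. Recall that $e=2$ means arbitrary
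abelian varieties and $e=1$ means potentially good reduction.

\begin{thm}
\label{main}
Suppose $q\ge1$, and $n\ge2$ is not divisible by the residue
characteristic. Then the following are equivalent:
\begin{enumerate}
\item[(i)] whenever $X$ and $Y$ are abelian varieties of index $e$ over
$F$, $X_n\cong Y_n$, and $(\sigma^q-1)^eX_n=0$ for all $\sigma\in\I$, the
varieties $X$ and $Y$ have the same type;
\item[(ii)] all such $X$ and $Y$ satisfy $u(X)=u(Y)$;
\item[(iii)] $n>2^e$ and $\nu_e(n)\nmid q$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{criterion} shows that (iii) implies (i), and Lemma
\ref{urank} shows that (i) implies (ii). Suppose (iii) fails.

If $n>2^e$, then $\nu_e(n)\mid q$. Apply Theorem \ref{converse} to
$\Theta_n$, with $\nu_e(n)$ in place of $q$. The resulting varieties
satisfy the hypotheses of (i), and $2u(Y)-2u(X)=\varphi(n)$ by Lemma
\ref{urank}.

If $n\le2^e$, the classical elliptic examples suffice. Apply Lemma
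\ref{realize} to $\Z_2^2$ with $x=1$ and with $x=-1$ for $n=2$, to
$\Z_3[x]/(x-1)^2$ and $\Z_3[x]/\Phi_3$ for $n=3$, and to $\Z_2[x]/(x-1)^2$
and $\Z_2[x]/(x+1)^2$ for $n=4$.
\end{proof}

\begin{thm}
\label{size}
Suppose $n\ge3$ is a prime power. Then there are abelian varieties $X$ and
$Y$ of index $e$ over $F$ such that
$$X_n\cong Y_n,\qquad \dim X=\dim Y\le n^{2/e}\varphi(n),\qquad
u(Y)-u(X)=\varphi(n)/2.$$
\end{thm}

\begin{proof}
Take the lattices of Theorem \ref{lattices}a, with $q=n^{2/e}$ and
$K=\varphi(n)$. As in the proof of Theorem \ref{converse}, add at most two
common summands of rank one so that Lemma \ref{realize} applies. The rank
is then even and at most $q(2K-1)+K+2\le2qK+1$. Lemma \ref{urank} gives
the difference of the unipotent ranks.
\end{proof}

Here is a small example with $n=q=5$. Over $R=\Z_5[x]$, with $\xi=x-1$,
consider
$$R/\xi^2\oplus R/\xi^2\Phi_5\qquad\text{and}\qquad
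\operatorname{coker}\begin{pmatrix}\Phi_5&\xi^2\\0&\Phi_5\end{pmatrix}.$$
Both reduce to $\F_5[\xi]/\xi^2\oplus\F_5[\xi]/\xi^6$. They give abelian
fourfolds with isomorphic $5$-torsion. The first has $u=2$, while the
second has purely additive reduction.

\begin{rems}
Suppose $n\ge3$ is a prime power, so that
$\varphi(\nu_e(n))\ge n^{2/e}/4$. Consider pairs $X$, $Y$ of index $e$
with $X_n\cong Y_n$ and different types. By Theorems \ref{bounds} and
\ref{size}, the least dimension of such a pair lies between
$n^{2/e}\varphi(n)/64$ and $n^{2/e}\varphi(n)$. It is thus of order $n^2$
in general, and of order $n^3$ for potentially good reduction. The
supremum of $|u(X)-u(Y)|/(u(X)+u(Y))$ lies between $n^{-2/e}/4$ and
$16\,n^{-2/e}$. We have not determined the best constants in these two
estimates.

Both bounds of Theorem \ref{defect} are attained by varieties of index $1$
from Lemma \ref{realize}. For the upper bound, let $P_{X,\tau}$ be a power
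of $\Phi_d$, with $d>1$ prime to $n$ and not divisible by $p$. For the
lower bound, assume $n\not\equiv2\pmod4$ and let $P_{X,\tau}$ be a power
of $\Phi_{\ell_0}$.
\end{rems}

\end{document}
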